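\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{hyp}[theor]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rc}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\noindent}

\title[Corrector bounds for log-normal coefficients]{Corrector bounds for log-normal coefficients without regularity theory}
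\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the corrector estimates of Clozeau, Gloria, and Qi for log-normal coefficients with integrable covariance: averages of corrector gradients decay at the rate of the central limit theorem, with log-normal stochastic integrability. The only quantitative information we use on the equation is the energy estimate. Meyers estimates, hole-filling, and buckling are replaced by one inequality for the trace moments of a Gram matrix, which follows from Gaussian interpolation and Bessel's inequality. The constants in the main estimate are explicit and independent of the dimension.
\\ \\
MSC: 35R60, 35B27, 60G15, 60H07
\\
Keywords: stochastic homogenization, log-normal coefficients, correctors, Gaussian interpolation
\end{abstract}

\maketitle
\tableofcontents

\section{Main results}

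\subsection{Corrector estimates for degenerate coefficients}

Convergence rates in the homogenization of $-\nabla\cdot a\nabla$ are governed by the growth of the correctors. For uniformly elliptic random coefficients, optimal bounds can be obtained by functional inequalities \cite{NS,GO,GNO,JO} or by renormalization \cite{AKM}. Both methods have since been adapted to degenerate coefficients, see e.g.~\cite{BK} and \cite{AK,AKL}.

For the log-normal field $a=\exp(G)$, Clozeau, Gloria, and Qi \cite{CGQ} proved that averages of corrector gradients have the CLT scaling and log-normal moments, which is optimal in view of the one-dimensional case \cite{GQ1}. Their proof builds a regularity theory first. They establish Meyers estimates above a random ellipticity scale using Gehring's lemma, deduce hole-filling and, by a Calder\'on-Zygmund argument, annealed Meyers estimates, and then buckle on the level sets of another random scale. Gloria and Qi \cite{GQ2} recently followed the same route for conductances with finitely many moments.

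\medskip

The purpose of this article is to show that none of these steps is needed for log-normal coefficients. If $G$ is perturbed in a direction $h$, the derivative of $\psi=\sqrt a(\nabla\phi+e)$ is
\[
\tfrac12\,\Rc(h\psi),
\]
where $\Rc$ is a reflection of $L^2$, and thus has norm one however degenerate $a$ is. This identity alone controls all the trace moments of the Gram matrix of the fields $h\psi$ (Proposition~\ref{prop:trace}). These moments in turn bound the second derivative of an average of $\nabla\phi$ with respect to $G$, and two applications of the Gaussian Poincar\'e inequality finish the proof. We recover in this way Theorems~3.1, 1.8, and~1.9 of \cite{CGQ}, under the same hypothesis. We bypass the Meyers estimates of \cite{CGQ} and do not reprove them. The argument relies on the Gaussian structure, and does not address the models of \cite{GQ2}.

\medskip

Several ingredients come from earlier work. The closest antecedent of Proposition~\ref{prop:trace} is an argument for uniformly elliptic lattice models, in which the sensitivity of $\nabla\phi+e$ is bounded by $\nabla\phi+e$ itself and a logarithmic Sobolev inequality then bounds high moments by low ones; see Ben-Artzi, Marahrens, and Neukamm \cite{BMN} and Bella and Otto \cite[Section~3]{BO}, after Marahrens and Otto \cite{MO}. Differentiating trace moments along a Gaussian evolution is a familiar device in stochastic localization \cite{Eldan} and in matrix concentration \cite{HT}. Reflections associated with Helmholtz projections appear in the theory of composites \cite{EM}, and iterated Poincar\'e inequalities in \cite{AW}. The formula for the first derivative of an average, and the passage from averages to the growth of correctors, are standard \cite{GNO,JO,CGQ}.

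\medskip

We work in any dimension $d\ge1$, in the setting of \cite{CGQ}.
\begin{hyp}\label{hypo}
The field $G:\R^d\to\R$ is centered, stationary, and Gaussian. Its covariance function $\Cc$ belongs to $L^1(\R^d)$ and is H\"older continuous at $0$. We set
\[
a:=\exp(G),\qquad \nu:=\Cc(0)>0,\qquad \kappa:=\int_{\R^d}|\Cc|.
\]
\end{hyp}
Such a field is ergodic and has continuous realizations; the H\"older exponent plays no other role. We endow the probability space $\Omega$ with the $\sigma$-algebra generated by $G$, and call a field $f$ stationary if $f(G,x+z)=f(G(\cdot+z),x)$. We write $\|Y\|_p:=\E[|Y|^p]^{1/p}$, where $|\cdot|$ is the Euclidean norm for both vectors and matrices. The scalar product and the norm of $L^2$ in space are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{L^2}$.

\subsection{A trace inequality}

Let $\xi$ be a standard Gaussian vector in $\R^n$, and set $D_k:=\partial/\partial\xi_k$. We call a function of $\xi$ \emph{regular} if it is smooth and each of its derivatives (of order $\ge0$) grows at most exponentially. The following inequality is our substitute for regularity theory.

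\begin{prop}[Trace moments]\label{prop:trace}
Let $U$ be a finite measure space, and let $h_1,\dots,h_n:U\to\R$ be measurable with $\sum_kh_k^2\le\nu$. Let $V:\R^n\to L^2(U)^d$ be regular and satisfy
\begin{equation}\label{e.reflect}
D_kV=\tfrac12\,\Rc(h_kV),\qquad 1\le k\le n,
\end{equation}
where $\Rc=\Rc(\xi)$ is a linear isometry of $L^2(U)^d$ that depends continuously on $\xi$. Then the Gram matrix $M_V:=(\langle h_iV,h_jV\rangle)_{1\le i,j\le n}$ satisfies, for all integers $r\ge1$,
\[
\E[\tr M_V^r]\,\le\,e^{\frac\nu2r(r-1)}\,\tr\big(\E[M_V]^r\big).
\]
\end{prop}
The proof is given in Section~\ref{sec:trace}. Equality holds if $U$ is a point, $n=1$, $h_1=\sqrt\nu$, and $|V|^2=e^{\sqrt\nu\xi}$.

\subsection{Bounds on correctors and on the minimal radius}

We take the existence of correctors from Bella, Fehrman, and Otto \cite[Lemma~1 and its proof]{BFO}. (For $d=1$, one simply has $\phi_e'=(a^{-1}/\E[a^{-1}]-1)e$ and $\sigma_e=0$.)

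\begin{lem}\label{lem:corr}
For each unit vector $e\in\R^d$ there are random fields $\phi_e$ and $\sigma_{e,jk}=-\sigma_{e,kj}$, $1\le j,k\le d$, whose gradients are stationary, integrable, and centered, such that $\E[a|\nabla\phi_e|^2]<\infty$ and, almost surely,
\begin{equation}\label{e.corr}
q_e:=a(\nabla\phi_e+e),\qquad\nabla\cdot q_e=0,\qquad-\triangle\sigma_{e,jk}=\partial_jq_{e,k}-\partial_kq_{e,j}.
\end{equation}
\end{lem}
These properties determine $\nabla\phi_e$; the classical argument is recalled in Appendix~\ref{app}. The main theorem reads as follows.

\begin{theor}[CLT scaling]\label{th:main}
Assume Hypothesis~\ref{hypo}. Let $|e|=1$ and $g\in L^2(\R^d)^d$, and let $F$ be any of the random variables
\[
\int_{\R^d}g\cdot\nabla\phi_e,\qquad\int_{\R^d}g\cdot(q_e-\E[q_e]),\qquad\int_{\R^d}g\cdot\nabla\sigma_{e,jk}
\]
(defined by density from $g\in C_c^\infty$). Then for all integers $p\ge1$,
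\begin{equation}\label{e.main}
\|F\|_{2p}\,\le\,11\sqrt{\kappa p}\;e^{2\nu p}\,\|g\|_{L^2}.
\end{equation}
In addition, the local energy of the corrector satisfies
\begin{equation}\label{e.energy}
\Big\|\int_{\R^d}\Cc^2\,a|\nabla\phi_e+e|^2\Big\|_p\,\le\,\nu\kappa\,e^{\frac\nu2p}.
\end{equation}
\end{theor}
Rounding $p$ up, we get $\E[|F|^{2p}]^{1/p}\le e^{cp}\int|g|^2$ for all real $p\ge1$, which is \cite[Theorem~3.1]{CGQ}. The exponential rate in \eqref{e.main} only depends on $\Cc(0)$, and the prefactor $\sqrt\kappa$ is dictated by dilations of $G$.

\medskip

We next state the consequences for the correctors themselves. Let $(\phi,\sigma)$ be the collection of the $(\phi_e,\sigma_e)$ for $e=e_1,\dots,e_d$, and set
\[
\ell:=\frac{2(d+1)}d,\qquad
\mu_d(t):=\begin{cases}(1+t)^{1/2}&\text{if }d=1,\\ \log^{1/2}(2+t)&\text{if }d=2,\\ 1&\text{if }d>2.\end{cases}
\]

\begin{theor}[Growth of correctors]\label{th:growth}
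Under Hypothesis~\ref{hypo} there is $C=C(d,\Cc)<\infty$ such that for every $x\in\R^d$,
\[
\Big(\fint_{B_1(x)}\Big|(\phi,\sigma)-\fint_{B_1}(\phi,\sigma)\Big|^\ell\Big)^{\frac1\ell}\le C_x\,\mu_d(|x|),
\qquad\text{with}\quad\E\Big[\exp\big(\tfrac1C\log^2(1+C_x)\big)\Big]\le2.
\]
\end{theor}

\begin{defin}
Fix $\delta>0$ and set $b:=a^{d+1}+a^{-(d+1)}$. A ball $B$ of radius $\rho$ is \emph{good} if
\[
\tfrac12\E[b]\le\fint_Bb\le2\E[b]\qquad\text{and}\qquad\frac1\rho\Big(\fint_B\Big|(\phi,\sigma)-\fint_B(\phi,\sigma)\Big|^\ell\Big)^{\frac1\ell}\le\delta.
\]
Let $\tilde r(x):=\inf\{r\ge1:B_\rho(x)\text{ is good for all }\rho\ge r\}$. The minimal radius is the least $\frac18$-Lipschitz majorant of $\tilde r$, that is, $r_\star(x):=\sup_y(\tilde r(y)-\frac18|x-y|)$.
\end{defin}
This stationary field dominates both the ellipticity radius and the minimal radius of \cite{CGQ}.

\begin{theor}[Minimal radius]\label{th:radius}
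Under Hypothesis~\ref{hypo} there is $C=C(d,\Cc,\delta)<\infty$ such that $\E[\exp(\frac1C\log^2(1+r_\star(0)))]\le2$.
\end{theor}
We prove Theorem~\ref{th:main} in Section~\ref{sec:main}, and deduce Theorems~\ref{th:growth} and~\ref{th:radius} in Section~\ref{sec:post}.

\section{Trace moments: proof of Proposition~\ref{prop:trace}}\label{sec:trace}

We may assume $r\ge2$. The proof has two steps.

\step1{Gaussian interpolation.}
Let $\xi'$ be an independent copy of $\xi$, with expectation $\E'$. For $0\le t\le1$ and $z\in\R^n$, set
\[
X_t(z):=\E'\big[M_V(z+\sqrt{1-t}\,\xi')\big],\qquad\Phi(t):=\E\big[\tr X_t(\sqrt t\,\xi)^r\big],
\]
so that $\Phi(0)=\tr(\E[M_V]^r)$ and $\Phi(1)=\E[\tr M_V^r]$. The derivative $\Phi'(t)$ is the expectation of $(\partial_t+\frac12\sum_kD_k^2)\tr X_t^r$ at $z=\sqrt t\,\xi$. Since $(\partial_t+\frac12\sum_kD_k^2)X_t=0$, this reads
\[
\Phi'(t)=\frac r2\sum_{l=0}^{r-2}\E\big[T_l(t,\sqrt t\,\xi)\big],\qquad T_l:=\sum_k\tr\big(X_t^l\,(D_kX_t)\,X_t^{r-2-l}\,(D_kX_t)\big).
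\]
It is therefore enough to prove the pointwise bound
\begin{equation}\label{e.Tl}
T_l\,\le\,\nu\tr X_t^r,
\end{equation}
which gives $\Phi'\le\frac\nu2r(r-1)\Phi$.

\step2{Proof of \eqref{e.Tl}.}
Fix $(t,z)$. A simultaneous rotation of $\xi$ and of $(h_1,\dots,h_n)$ changes neither the assumptions nor \eqref{e.Tl}. We may thus assume that $X:=X_t(z)$ is diagonal, with entries $\lambda_i\ge0$.

Consider $W:=V(z+\sqrt{1-t}\,\xi')$ as an element of the Hilbert space with scalar product $(\cdot,\cdot):=\E'\langle\cdot,\cdot\rangle$, on which $\Rc=\Rc(z+\sqrt{1-t}\,\xi')$ acts isometrically. Since $(h_iW,h_jW)=X_{ij}$, we can write $h_iW=\sqrt{\lambda_i}\,w_i$, where the $w_i$ are orthogonal and have norm $1$ or $0$. By \eqref{e.reflect},
\[
D_kX_{ij}=\big(h_ih_jW,\Rc(h_kW)\big)=\sqrt{\lambda_i\lambda_k}\,(h_jw_i,\Rc w_k).
\]
Young's inequality bounds $\lambda_i^l\lambda_j^{r-2-l}$ by a convex combination of $\lambda_i^{r-2}$ and $\lambda_j^{r-2}$. As $D_kX$ is symmetric, this yields
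\[
T_l=\sum_{i,j,k}\lambda_i^l\lambda_j^{r-2-l}(D_kX_{ij})^2\le\sum_{i,j,k}\lambda_i^{r-2}(D_kX_{ij})^2=\sum_{i,k}\lambda_i^{r-1}\lambda_k\,P_{ik},
\]
where $P_{ik}:=\sum_j(h_jw_i,\Rc w_k)^2=\sum_j(w_i,h_j\Rc w_k)^2$. Bessel's inequality for the families $(\Rc w_k)_k$ and $(w_i)_i$ bounds the row sums and the column sums of $P$:
\[
\sum_kP_{ik}\le\sum_j(h_jw_i,h_jw_i)\le\nu,\qquad\sum_iP_{ik}\le\sum_j(h_j\Rc w_k,h_j\Rc w_k)\le\nu.
\]
Combined with $\lambda_i^{r-1}\lambda_k\le\frac{r-1}r\lambda_i^r+\frac1r\lambda_k^r$, this proves \eqref{e.Tl}.\qed

\section{Averages of corrector gradients}\label{sec:main}

\subsection{Reduction to periodic fields}

We do all the estimates on the torus $\T:=\R^d/L\Z^d$, for a field $G_L=\sum_{k=1}^n\xi_kh_k$ with finitely many modes. The $h_k:\T\to\R$ are continuous, and we assume that for some function $\Cc_L$,
\begin{equation}\label{e.modes}
\sum_kh_k(x)h_k(x')=\Cc_L(x-x'),\qquad\Cc_L(0)\le\nu,\qquad H:=\Big(\int_\T h_ih_j\Big)_{i,j}\le\kappa\Id.
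\end{equation}
In particular, the law of $G_L$ is translation invariant.

\begin{prop}\label{prop:torus}
Assume \eqref{e.modes}, and let $a_L:=\exp(G_L)$ and $|e|=1$. Let $\phi_L\in H^1(\T)/\R$ solve $\nabla\cdot a_L(\nabla\phi_L+e)=0$, and set $q_L:=a_L(\nabla\phi_L+e)$ and $\psi_L:=\sqrt{a_L}(\nabla\phi_L+e)$. Given deterministic $g_0,g_1\in L^2(\T)^d$ with $\int_\T|g_0|^2+|g_1|^2=1$, let
\[
F_L:=\int_\T g_0\cdot\nabla\phi_L+g_1\cdot q_L.
\]
Then for all integers $p\ge1$,
\begin{equation}\label{e.torus}
\|F_L-\E[F_L]\|_{2p}\le11\sqrt{\kappa p}\;e^{2\nu p},\qquad\Big\|\int_\T\Cc_L^2|\psi_L|^2\Big\|_p\le\nu\kappa\,e^{\frac\nu2p}.
\end{equation}
\end{prop}
These bounds involve neither $n$ nor $L$, so Theorem~\ref{th:main} will follow by weak compactness.

Besides Proposition~\ref{prop:trace}, we use the Gaussian Poincar\'e inequality in $L^p$: for all regular $Y:\R^n\to\R^m$ and $p\ge2$,
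\begin{equation}\label{e.poincare}
\|Y-\E[Y]\|_p\le2\sqrt p\,\|DY\|_p.
\end{equation}
This is the Maurey-Pisier inequality $\|Y-\E[Y]\|_p\le\frac\pi2\|DY(\xi)\xi'\|_p$ of \cite[Theorem~2.2]{Pisier}, together with the Gaussian moment bound $\|A\xi'\|_p\le\sqrt p\,|A|$ for a deterministic matrix $A$.

\subsection{Proof of Proposition~\ref{prop:torus}}

In this proof we drop the subscript $L$, except in $\Cc_L$. There are four steps.

\step1{Derivatives with respect to $\xi$.}
Let $\Pi$ be the orthogonal projection of $L^2(\T)^d$ onto $\{\sqrt a\nabla w:w\in H^1(\T)\}$. Then $\Rc:=\Id-2\Pi$ is a self-adjoint isometry. Define $u\in H^1(\T)/\R$ and $v$ by
\begin{equation}\label{e.u}
\nabla\cdot\big(a(\nabla u+g_1)+g_0\big)=0,\qquad v:=\sqrt a(\nabla u+g_1).
\end{equation}
Equivalently, $v=(\Id-\Pi)(a^{\frac12}g_1)-\Pi(a^{-\frac12}g_0)$, whence the energy estimate
\[
\|v\|_{L^2}^2\le\int_\T a|g_1|^2+a^{-1}|g_0|^2.
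\]
The field $\psi$ is obtained in the same way from the data $(g_0,g_1)=(0,e)$. Since $\E[a^{\pm r}]\le e^{\nu r^2/2}$, Jensen's inequality (for $v$) and stationarity (for $\psi$) give
\begin{equation}\label{e.apriori}
\E\big[\|v\|_{L^2}^{2r}\big]\le e^{\frac\nu2r^2}\quad\text{for }r\ge1,\qquad\E[|\psi(x)|^2]\le e^{\frac\nu2}.
\end{equation}
As $|G|\le\sqrt\nu|\xi|$, the Lax-Milgram theorem shows that $\Pi$, $v$, and $\psi$ are regular functions of $\xi$. Differentiating \eqref{e.u} with $D_ka=h_ka$, we find $\sqrt a\nabla D_ku=-\Pi(h_kv)$, and likewise $\sqrt a\nabla D_k\phi=-\Pi(h_k\psi)$. Hence
\begin{equation}\label{e.Dv}
D_kv=\tfrac12\Rc(h_kv),\qquad D_k\psi=\tfrac12\Rc(h_k\psi),
\end{equation}
and
\begin{equation}\label{e.DF}
D_kF=\langle a^{\frac12}g_1,h_k\psi\rangle-\langle a^{-\frac12}g_0+a^{\frac12}g_1,\Pi(h_k\psi)\rangle=\langle v,h_k\psi\rangle.
\end{equation}
Differentiating once more,
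\begin{equation}\label{e.D2F}
D_jD_kF=\tfrac12\langle\Rc(h_jv),h_k\psi\rangle+\tfrac12\langle\Rc(h_kv),h_j\psi\rangle.
\end{equation}

\step2{Trace moments and local energy.}
The field $v$ is not stationary, so we consider all the translates of its data at once. For $y\in\T$, let $v^y$ be defined by \eqref{e.u} with data $(g_0,g_1)(\cdot-y)$. Set
\[
V(x,y):=v^y(x),\qquad E(x):=\int_\T|v^y(x)|^2dy.
\]
Since $v^y(G,x)=v(G(\cdot+y),x-y)$, we have $\E[E(x)]=\E[\|v\|_{L^2}^2]\le e^{\nu/2}$. Therefore both $\E[M_\psi]$ and $\E[M_V]$ are of the form $cH$ with $0\le c\le e^{\nu/2}$. Moreover $\tr H^r\le\kappa^{r-1}\tr H\le\kappa^{r-1}\nu L^d$ by \eqref{e.modes}.

In view of \eqref{e.Dv}, Proposition~\ref{prop:trace} applies to $\psi$ on $U=\T$, and to $V$ on $U=\T\times\T$ with $h_k$ and $\Rc$ acting on the variable $x$. For all integers $r\ge1$ we obtain
\begin{equation}\label{e.traces}
\E[\tr M_\psi^r],\ \E[\tr M_V^r]\ \le\ L^d\,\nu\kappa^{r-1}e^{\frac\nu2r^2}.
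\end{equation}

This already controls the local energy. The vector $h(x):=(h_k(x))_k$ satisfies $|h(x)|^2\le\nu$ and $h(x)\cdot M_\psi h(x)=\int_\T\Cc_L(\cdot-x)^2|\psi|^2$. By Jensen's inequality in an eigenbasis of $M_\psi$,
\[
\int_\T\big(h(x)\cdot M_\psi h(x)\big)^pdx\le\nu^{p-1}\int_\T h(x)\cdot M_\psi^ph(x)\,dx=\nu^{p-1}\tr(M_\psi^pH)\le\nu^{p-1}\kappa\tr M_\psi^p.
\]
Taking expectations and using stationarity and \eqref{e.traces}, we get the second bound in \eqref{e.torus}.

\step3{Control of the second derivative.}
We claim that
\begin{equation}\label{e.hess}
\|D^2F\|_{2p}\le\sqrt{\nu\kappa}\;e^{\frac32\nu p}.
\end{equation}
For $w\in L^2(\T)^d$, let $\Gamma_w:=\sum_k\langle h_kw,\cdot\rangle\,h_kw$. This non-negative operator of finite rank has kernel $\Cc_L(x-x')\,w(x)\otimes w(x')$, and has the same non-zero eigenvalues as the Gram matrix $M_w$. Set $\Lambda:=\Rc\Gamma_v\Rc\ge0$, so that $\tr\Lambda\le\nu\|v\|_{L^2}^2$. By \eqref{e.D2F},
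\[
|D^2F|^2\le\sum_{j,k}\langle\Rc(h_jv),h_k\psi\rangle^2=\tr(\Gamma_\psi\Lambda).
\]
Jensen's inequality in an eigenbasis of $\Gamma_\psi$ gives $(\tr(\Gamma_\psi\Lambda))^{2p}\le(\tr\Lambda)^{2p-1}\tr(\Gamma_\psi^{2p}\Lambda)$. Thus, by the Cauchy-Schwarz inequality and \eqref{e.apriori},
\begin{equation}\label{e.hess1}
\E\big[|D^2F|^{2p}\big]^2\le\E\big[(\tr\Lambda)^{2p-1}\big]\,\E\big[\tr(\Gamma_\psi^{2p}\Lambda)\big]\le\nu^{2p-1}e^{\frac\nu2(2p-1)^2}\,\E\big[\tr(\Gamma_\psi^{2p}\Lambda)\big].
\end{equation}

Translating $G$ by $y$ turns $(\Gamma_\psi,\Rc,\Gamma_v)$ into $(\Gamma_\psi,\Rc,\Gamma_{v^y})$, up to conjugation by a translation of $L^2(\T)^d$. The last expectation in \eqref{e.hess1} is therefore unchanged if $v$ is replaced by $v^y$. We average over $y$, set $\bar\Gamma:=\int_\T\Gamma_{v^y}dy$, and use the Cauchy-Schwarz inequality for the Hilbert-Schmidt product:
\[
\E\big[\tr(\Gamma_\psi^{2p}\Lambda)\big]=L^{-d}\,\E\big[\tr(\Gamma_\psi^{2p}\Rc\bar\Gamma\Rc)\big]\le L^{-d}\,\E\big[\tr M_\psi^{4p}\big]^{\frac12}\,\E\big[\tr\bar\Gamma^2\big]^{\frac12}.
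\]
The kernel of $\bar\Gamma$ is $\Cc_L(x-x')\int_\T v^y(x)\otimes v^y(x')\,dy$, so that
\[
\tr\bar\Gamma^2\le\iint_{\T\times\T}\Cc_L(x-x')^2E(x)E(x')\,dx\,dx'=\sum_{i,j}\Big(\int_\T h_ih_jE\Big)^2=\tr M_V^2.
\]
When we insert \eqref{e.traces}, the powers of $L$ cancel, and $\E[\tr(\Gamma_\psi^{2p}\Lambda)]\le\nu\kappa^{2p}e^{\nu(4p^2+1)}$. The right-hand side of \eqref{e.hess1} is thus at most $(\nu\kappa)^{2p}e^{6\nu p^2}$, which is \eqref{e.hess}.

\step4{Conclusion.}
For a deterministic unit vector $\alpha\in\R^n$ we have $\int_\T(\alpha\cdot h)^2\le\kappa$. Hence, by \eqref{e.DF} and \eqref{e.apriori},
\[
\alpha\cdot\E[DF]=\E\big[\langle v,(\alpha\cdot h)\psi\rangle\big]\le\E\big[\|v\|_{L^2}^2\big]^{\frac12}\Big(\int_\T(\alpha\cdot h)^2\,\E[|\psi|^2]\Big)^{\frac12}\le\sqrt\kappa\,e^{\frac\nu2}.
\]
We apply \eqref{e.poincare} first to $F$ and then to $DF$, and use \eqref{e.hess}:
\[
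\|F-\E[F]\|_{2p}\le\sqrt{8p}\,|\E[DF]|+8p\,\|D^2F\|_{2p}\le\sqrt{\kappa p}\,\big(3e^{\frac\nu2}+8\sqrt{\nu p}\,e^{\frac32\nu p}\big).
\]
Since $\sqrt{\nu p}\le e^{\nu p/2}$, this is the first bound in \eqref{e.torus}.\qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:limit}

What remains is qualitative. We fix $e$ and omit it from the notation.

\step1{Periodic approximation of $G$.}
The spectral measure $m(d\theta)=(2\pi)^{-d}\hat\Cc(\theta)d\theta$ of $G$ has mass $\nu$, and $0\le\hat\Cc\le\kappa$. Let $G(x)=\int e^{i\theta\cdot x}Z(d\theta)$ be the spectral representation of $G$, and let $Q_\theta$ be the cube of side $2\pi/L$ centered at $\theta$. Summing over the $\theta\in\frac{2\pi}L\Z^d$ with $|\theta|\le L$, we set
\[
G_L(x):=\sum_\theta e^{i\theta\cdot x}Z(Q_\theta),\qquad\Cc_L(x):=\sum_\theta m(Q_\theta)\cos(\theta\cdot x).
\]
Then $G_L$ is a real, periodic, centered Gaussian field with covariance $\Cc_L$. It has the law of $\sum_k\xi_kh_k$, where the $h_k$ are the functions $m(Q_\theta)^{1/2}\cos(\theta\cdot x)$ and $m(Q_\theta)^{1/2}\sin(\theta\cdot x)$. The non-zero eigenvalues of $H$ are those of the convolution by $\Cc_L$ on $L^2(\T)$, namely $L^dm(Q_\theta)\le\kappa$. Thus \eqref{e.modes} holds.

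As $L\uparrow\infty$ we have $\E[|G_L(x)-G(x)|^2]\to0$ locally uniformly in $x$. Consequently $\Cc_L\to\Cc$ locally uniformly and, all exponential moments being bounded, $a_L^{\pm1/2}\to a^{\pm1/2}$ in $L^2(\Omega\times B_N)$ for every $N$.

\step2{The corrector and the flux.}
By \eqref{e.apriori}, along a subsequence, $\psi_L$ converges weakly in each $L^2(\Omega\times B_N)$ to some field $\psi$. Then
\[
\nabla\phi_L\rightharpoonup\Psi:=a^{-\frac12}\psi-e,\qquad q_L\rightharpoonup a(\Psi+e)\qquad\text{weakly in }L^1(\Omega\times B_N).
\]
Hence $\Psi$ is curl-free and centered, and $\nabla\cdot a(\Psi+e)=0$. Let $\Theta$ be a bounded continuous function of finitely many point values of a field, and let $\zeta\in C_c^\infty(\R^d)^d$. The quantity $\E[\Theta(G_L(\cdot+z))\int\zeta\cdot\psi_L(\cdot+z)]$ does not depend on $z$. The same then holds for $(G,\psi)$, which means that $\psi$ is stationary. Since also $\E[a|\Psi|^2]<\infty$, uniqueness (Appendix~\ref{app}) gives $\Psi=\nabla\phi$.

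Take $g_0,g_1\in C_c^\infty(\R^d)^d$, viewed as functions on $\T$ for large $L$. The bounds \eqref{e.torus} pass to the limit by weak lower semicontinuity of norms. This proves \eqref{e.energy}, and \eqref{e.main} for $\nabla\phi$ and $q$.

\step3{The flux corrector.}
For $g\in C_c^\infty(\R^d)^d$ and $T>0$, consider the Schwartz function $w:=-\int_0^T\nabla\cdot e^{t\triangle}g\,dt$. It satisfies $\triangle w=\nabla\cdot(g-e^{T\triangle}g)$, and therefore $\|\nabla w\|_{L^2}\le\|g\|_{L^2}$ by Plancherel's identity. As $\nabla\sigma$ and $q$ are stationary and integrable, $\sigma$ and $q$ are almost surely tempered distributions, and \eqref{e.corr} yields
\[
\int_{\R^d}(g-e^{T\triangle}g)\cdot\nabla\sigma_{jk}=\int_{\R^d}\nabla w\cdot\nabla\sigma_{jk}=\int_{\R^d}(\partial_kw\,e_j-\partial_jw\,e_k)\cdot(q-\E[q]).
\]
The last test function has $L^2$-norm at most $\|g\|_{L^2}$. By Step~2 (extended to Schwartz functions by approximation in $L^1\cap L^2$), the right-hand side satisfies \eqref{e.main}. By the mean ergodic theorem, $\int e^{T\triangle}g\cdot\nabla\sigma_{jk}\to0$ in $L^1(\Omega)$ as $T\uparrow\infty$. We conclude by Fatou's lemma.\qed

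\section{Growth of correctors and minimal radius}\label{sec:post}

From now on, constants may depend on $d$ and $\Cc$ (and on $\delta$ in Section~\ref{sec:radius}). To pass from moments to stochastic integrability, we use the following observation. If $Y\ge0$ and $c>0$ satisfy
\begin{equation}\label{e.tail}
\Pm[Y>t]\le e^{Cp^2}t^{-cp}\qquad\text{for all }p,t\ge C,
\end{equation}
then the choice $p=\frac c{2C}\log t$ gives $\Pm[Y>t]\le\exp(-\frac{c^2}{4C}\log^2t)$ for large $t$. Hence $\E[\exp(\frac1{C'}\log^2(1+Y))]\le2$ for some $C'=C'(c,C)$. By Markov's inequality, \eqref{e.tail} holds in particular if $\|Y\|_p\le e^{Cp}$ for all $p\ge C$.

\subsection{Proof of Theorem~\ref{th:growth}}

Let $f$ be $\phi_e$ or $\sigma_{e,jk}$, and set $f_\rho(y):=\fint_{B_\rho(y)}f$. The radial vector field
\[
K_\rho(z):=\frac z{d|B_1|}\big(|z|^{-d}-\rho^{-d}\big)_+
\]
has divergence $\delta_0-|B_\rho|^{-1}\mathbf 1_{B_\rho}$, so that $f-f_\rho=K_\rho*\nabla f$ (with a scalar product under the integral). We estimate $f_1-f_1(0)$ and $f-f_1$ separately.

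\step1{Large scales.}
For $y\in\R^d$ and $\rho:=1+|y|$,
\[
f_1(y)-f_1(0)=\big((K_\rho-K_1)*\nabla f\big)(y)-\big((K_\rho-K_1)*\nabla f\big)(0)+\int_0^1\fint_{B_\rho(ty)}y\cdot\nabla f\,dt.
\]
Since $|K_\rho-K_1|\lesssim(1+|z|)^{1-d}\mathbf 1_{B_\rho}$, the right-hand side has the form $\int g\cdot\nabla f$, where $g$ is deterministic and $\|g\|_{L^2}\lesssim\mu_d(\rho)+\rho^{1-d/2}\lesssim\mu_d(|y|)$. By \eqref{e.main} and Minkowski's inequality, for all $p\ge\ell$,
\begin{equation}\label{e.large}
\big\|\,\|f_1-f_1(0)\|_{L^\ell(B_1(x))}\big\|_p\le e^{Cp}\mu_d(|x|).
\end{equation}

\step2{Small scales.}
We can write $K_1=\nabla\chi$ with $\chi$ compactly supported, so that $K_1*\nabla\sigma_{e,jk}=\chi*\triangle\sigma_{e,jk}=\partial_k\chi*q_{e,j}-\partial_j\chi*q_{e,k}$ by \eqref{e.corr}. For both choices of $f$ we thus have
\[
|f-f_1|\le2|K_1|*(|\nabla\phi_e|+|q_e|).
\]
The kernel $K_1$ is supported in $\overline{B_1}$ and belongs to $L^{(d+1)/d}$. With $s:=\frac{2(d+1)}{d+2}$, Young's convolution inequality and H\"older's inequality give
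\[
\|f-f_1\|_{L^\ell(B_1(x))}\lesssim\big\||\nabla\phi_e|+|q_e|\big\|_{L^s(B_2(x))}\lesssim1+\Big(\int_{B_2(x)}b\Big)^{\frac1{2(d+1)}}\Big(\int_{B_2(x)}a|\nabla\phi_e+e|^2\Big)^{\frac12}.
\]
We have $\|b\|_p\le e^{Cp}$. Since $\Cc\ge\frac\nu2$ near the origin, \eqref{e.energy}, stationarity, and a finite covering give the same bound for the last integral. The right-hand side therefore has $L^p(\Omega)$-norm at most $e^{Cp}$. Together with \eqref{e.large} and the criterion \eqref{e.tail}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th:radius}}\label{sec:radius}

For integers $N\ge1$, set
\[
Y_N:=\frac1N\Big(\fint_{B_N}\Big|(\phi,\sigma)-\fint_{B_1}(\phi,\sigma)\Big|^\ell\Big)^{\frac1\ell}+\Big|\fint_{B_N}b-\E[b]\Big|.
\]
Then $\|Y_N\|_p\le e^{Cp}N^{-1/2}$ for $p\ge\ell$. For the first term, this follows from the moment bounds just proved, Minkowski's inequality, and $\mu_d(N)\lesssim N^{1/2}$. For the second, let $b_L:=a_L^{d+1}+a_L^{-(d+1)}$ with $G_L$ as in Section~\ref{sec:limit} and $L>2N$. By \eqref{e.modes},
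\[
\Big|D\fint_{B_N}b_L\Big|^2\le\frac{\kappa(d+1)^2}{|B_N|}\fint_{B_N}b_L^2,
\]
and it remains to apply \eqref{e.poincare} and let $L\uparrow\infty$.

If $x\in[0,1]^d$ and $N:=\lfloor\rho\rfloor-d\ge1$, then $B_N\subset B_\rho(x)\subset B_{N+2d+1}$, and the ratios of the three volumes tend to $1$ as $\rho\uparrow\infty$. Hence there is $\delta'>0$ such that $B_\rho(x)$ is good as soon as $\rho\ge C$ and $Y_N,Y_{N+2d+1}\le\delta'$. For $p,t\ge C$, this implies
\[
\Pm\Big[\sup_{[0,1]^d}\tilde r>t\Big]\le\sum_{N\ge t/2}\Pm[Y_N>\delta']\le e^{Cp^2}t^{1-\frac p2}.
\]
By stationarity and a union bound over unit cubes, we deduce
\[
\Pm[r_\star(0)>t]\le e^{Cp^2}\sum_{z\in\Z^d}(t+|z|)^{1-\frac p2}\le e^{Cp^2}t^{-\frac p4},
\]
where $C$ increases from one bound to the next. This is \eqref{e.tail}.\qed

\appendix

\section{Uniqueness of the corrector}\label{app}

Let $\nabla w$ be a stationary centered gradient field with $\E[a|\nabla w|^2]<\infty$ and $\nabla\cdot a\nabla w=0$. We show that $\nabla w=0$, by the argument behind \cite[Lemmas~2 and~3]{BFO}.

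By H\"older's inequality, $\E[|\nabla w|^s]<\infty$ for $s=\frac{2(d+1)}{d+2}$. By the ergodic theorem, almost surely, the functions $w^\rho:=\rho^{-1}(w(\rho\,\cdot)-\fint_{B_{2\rho}}w)$ converge weakly to $0$ in $W^{1,s}(B_2)$ as $\rho\uparrow\infty$. Since $\frac1s-\frac1\ell<\frac1d$, they converge strongly in $L^\ell(B_2)$. As $a$ is continuous and positive, $w\in H^1_{\mathrm{loc}}(\R^d)$. We may thus test the equation with $\eta^2(w-\fint_{B_{2\rho}}w)$, where $\eta$ is a cut-off for $B_\rho$ in $B_{2\rho}$, and obtain
\[
\fint_{B_\rho}a|\nabla w|^2\lesssim\frac1{\rho^2}\fint_{B_{2\rho}}a\Big|w-\fint_{B_{2\rho}}w\Big|^2\lesssim\Big(\fint_{B_{2\rho}}a^{d+1}\Big)^{\frac1{d+1}}\|w^\rho\|_{L^\ell(B_2)}^2.
\]
Letting $\rho\uparrow\infty$ and using the ergodic theorem again, we find $\E[a|\nabla w|^2]=0$.

\end{document}
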